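# A Complete Description of the Testable Implications of Sparse Stationary Diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stationary diffusions are used to model systems with feedback that are observed in steady state. A directed graph records which variables enter each component of the drift. For nonlinear drifts the graph is known to imply certain marginal independences, but it has been open what else it implies and which implications can be tested. We give a *complete* answer for every directed graph and every finite family of clamping experiments. The steady states have the same weak closure as a static latent variable model, in which each node is a function of the noise and the clamped values that can reach it. Against a law outside this closure, the graph can be rejected with exponentially small error. Against a density inside it, no test has power above its level, at any sample size. For sampled trajectories we determine the closure in total variation. The main tool is a *relay*, which lets one coordinate act on another through a third while barely changing the law of the third. As consequences, a directed path can sample any density to any accuracy, two graphs have the same closure exactly when they imply the same marginal independences, and graphs impose inequalities of Finner and Bell type.

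## 1 Introduction

Many complex systems are observed through independent snapshots of a steady state. A natural model for such data is the stationary law of a diffusion whose drift is sparse along a directed graph [17, 23]. When the diffusion is reversible, the meaning of the graph is classical. The drift is the gradient of the log density, so a missing edge is a conditional independence. Causal systems, however, are rarely reversible. Their steady states carry probability currents, and the link between the graph and the density is much less direct.

The linear case has been studied in detail, including identifiability of the drift [8] and equivalence of graphs [1]. Nonlinear models can be fitted from observational and interventional data [4, 17]. Schwank and Drton [20] recently proved that the density determines a nonlinear drift when the graph is known and has no 2-cycles, under a convexity condition on the density. The strongest general result that we know on the implications of the graph itself is due to Boege et al. [5]. They characterize the implied conditional independences, and show that all of them come from the independence of sets of nodes without a common ancestor.

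Conditional independence is only one kind of constraint. One would like to know all of them, how they change under experiments, and which violations can be detected from data. In this paper we settle these questions for arbitrary graphs, cyclic or not. Our description is *complete*: it identifies the closure of the model, and it decides for every alternative density whether any test can have power against it.

The description uses one graphical notion, the *view* of a node. This consists of the nodes that can reach it without passing through a clamped node, together with the clamped values among them. It is easy to see that a node cannot depend on anything outside its view. We prove that, in the limit, it can depend on everything inside it. One coordinate writes a small ripple into the density of a second, and a third reads the ripple with a large gain. The large drifts involved can be absorbed into a weight close to one and a skew-symmetric matrix close to zero, which makes the limit easy to control.

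Several ingredients have precedents. Oscillating inputs create Lie bracket directions in control theory [22], and have been used to pass information along paths in deterministic distributed optimization [19]. Skew-symmetric potentials are standard in homogenization [3, 10], and we use the form of the drift given by Ma, Chen and Fox [18]. Our impossibility proof hides randomly coded variables in the fine position of an observed one, a device used by Shah and Peters [21] for conditional independence testing. The limiting models are of the kind studied for Bayesian networks with latent variables [9, 12].

In Sec. 2 we construct the relay and state the two completeness theorems. In Sec. 3 we apply them to particular graphs and experiments, and to the design of samplers. The longer proofs are in the Supplement.

## 2 A Complete Description of Sparse Diffusions

Let $G$ be a directed graph on $V=\{1,\dots,d\}$. Every node counts as its own ancestor. We consider

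$$
\mathrm dX=b(X)\,\mathrm dt+\sqrt2\,\mathrm dW,\qquad b(x)=-x+\beta(x). \tag{1}
$$

Let $\mathcal B$ be the set of such drifts with $\beta\in C_b^\infty$, meaning that $\beta$ and all its derivatives are bounded. Each $b\in\mathcal B$ has a unique stationary law $\pi_b$. It has a positive density, and the law of $X(t)$ converges to it from every initial law. The model of the graph is

$$
\mathcal B(G)=\{b\in\mathcal B:\ b_j\text{ depends only on }x_j\text{ and the parents of }j\}.
$$

We write $\|P-Q\|=\sup_B|P(B)-Q(B)|$ for total variation.

An *experiment* $e$ clamps some nodes, possibly none, at given real values. The remaining nodes are *free*. They follow Eq. (1) with the clamped values inserted, and we write $b|_e$ for their drift. We fix a finite set $E$ of experiments. The *observational case* is the one where $E$ contains only the experiment that clamps nothing.

Let $j$ be free in $e$. Define $A_e(j)$ as the set of nodes $i$ having a directed path to $j$ on which every node, except possibly $i$, is free. Let $A^\circ_e(j)$ be the set of its free nodes. The *view* $\omega_e(j)$ consists of $j$, the set $A_e(j)$, and the status of each node in that set: free, or clamped at a stated value.

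One finds $A_e(j)$ by starting from $j$ and repeatedly adding the parents of free nodes. This gives three facts.

- **(V1)** For $b\in\mathcal B(G)$, the coordinates in $A^\circ_e(j)$ form an autonomous diffusion. Its drift depends on $e$ only through $\omega_e(j)$.
- **(V2)** If $e'$ gives every node of $A_e(j)$ the same status as $e$ does, then $\omega_{e'}(j)=\omega_e(j)$.
- **(V3)** The view $\omega_e(j)$ determines $\omega_e(i)$ for every $i\in A_e^\circ(j)$.

### 2.1 Relaying a Drift through Another Coordinate

We write $b^n\rightsquigarrow b$ if, at every fixed finite set of times, the joint law of the stationary process with drift $b^n$ converges in total variation to that with drift $b$.

Let $w$ be a positive function and $Q$ a skew-symmetric matrix field, and put $(\nabla\cdot Q)_i=\sum_l\partial_lQ_{il}$. The drift $w^{-1}(\nabla w+\nabla\cdot Q)$ leaves the density $w$ invariant. This is the form in [18] with identity diffusion matrix and curl matrix $Q/w$. Such a drift has a negligible effect when $w\approx1$ and $Q\approx0$, however large it is.

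**Lemma 1.** *Let $b^n\in\mathcal B$ and $b=-x+\beta\in\mathcal B$. Suppose that*

$$
b^n=\frac{\nabla w_n+\nabla\cdot Q_n}{w_n}-x+\beta^n, \tag{2}
$$

*where $w_n>0$ and the skew-symmetric $Q_n$ are smooth, $w_n\to1$ and $Q_n\to0$ uniformly, and the $\beta^n$ are uniformly bounded and converge to $\beta$ almost everywhere. Then $b^n\rightsquigarrow b$.*

The proof is in Supplement A. We use the lemma to replace a product $ac$ in the drift of node $j$ by two terms. In the first, node $k$ writes $a$ into a ripple. In the second, node $j$ reads the ripple. Below, $\mathbf e_j$ is the $j$th coordinate vector.

**Theorem 1.** *Let $b\in\mathcal B$, let $a,c\in C_b^\infty$ be scalar functions, and let $j\ne k$. As $N\to\infty$,*

$$
b+\sqrt N\,a\cos(Nx_k)\,\mathbf e_k+2\sqrt N\,c\sin(Nx_k)\,\mathbf e_j\ \rightsquigarrow\ b+ac\,\mathbf e_j. \tag{3}
$$

*Proof.* Put $h=N^{-1/2}$ and

$$
w=e^{ha\sin(Nx_k)},\qquad q=-2hc\cos(Nx_k)-\tfrac12h^2ac\sin(2Nx_k),\qquad Q=q\,(\mathbf e_j\mathbf e_k^T-\mathbf e_k\mathbf e_j^T).
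$$

All error terms below are uniform in $x$. We have $w=1+O(h)$, $Q=O(h)$, and

$$
\nabla w/w=h^{-1}a\cos(Nx_k)\,\mathbf e_k+O(h).
$$

Since $j\neq k$, we have $\partial_jq=O(h)$. Using $2\sin^2 s=1-\cos 2s$,

$$
\partial_kq=2h^{-1}c\sin(Nx_k)-ac\cos(2Nx_k)+O(h)=w\,\big[2h^{-1}c\sin(Nx_k)-ac\big]+O(h).
$$

Now $\nabla\cdot Q=(\partial_kq)\,\mathbf e_j-(\partial_jq)\,\mathbf e_k$. So the left side of Eq. (3) equals

$$
w^{-1}(\nabla w+\nabla\cdot Q)+b+ac\,\mathbf e_j+O(h),
$$

and Lemma 1 applies. ∎

When $c=0$ the proof uses $Q=0$ and does not need a second coordinate $j$.

### 2.2 Completeness for Trajectories

A *family* $(b^e)_{e\in E}$ assigns to each experiment a drift of class $\mathcal B$ on its free coordinates.

The family is *attainable* on $G$ if, for every $\varepsilon>0$ and every finite set of times, there is a single $b\in\mathcal B(G)$ with the following property. In each experiment $e$, the stationary processes with drifts $b|_e$ and $b^e$ have joint laws at those times within $\varepsilon$ in total variation.

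The family is *consistent* if each $b^e_j$ depends only on the coordinates in $A^\circ_e(j)$, and $b^e_j=b^{e'}_j$ whenever $\omega_e(j)=\omega_{e'}(j)$.

**Theorem 2.** *A family is attainable on $G$ if and only if it is consistent.*

In the observational case, the theorem says that the closure of $\mathcal B(G)$ in $\mathcal B$ is the model of the transitive closure of $G$. In particular, every diffusion of the form (1) can be run, to any accuracy, on a directed ring. The proof, in Supplement B, is constructive. It expands the drift into products along trees and removes the indirect dependences one at a time with Theorem 1.

### 2.3 Completeness for Steady States

Suppose now that we observe independent samples from the steady state of each experiment. The model is

$$
\mathcal M=\big\{(\pi_{b|_e})_{e\in E}:\ b\in\mathcal B(G)\big\}.
$$

We compare it with a static model. Let $\xi_1,\dots,\xi_d$ be independent and uniform on $[0,1]$. Choose a measurable real function $F_\omega$ for each view $\omega$, and set

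$$
Y^e_j=F_{\omega_e(j)}\big(\xi_i:\ i\in A^\circ_e(j)\big),\qquad j\text{ free in }e. \tag{4}
$$

Let $\mathcal R$ be the set of all families of laws of $(Y^e)_{e\in E}$ obtained in this way. Let $\overline{\mathcal R}$ be its closure under weak convergence in each experiment.

A *test of level $\alpha$* is a measurable $[0,1]$-valued function of $n$ independent samples from each experiment, whose expectation is at most $\alpha$ under every member of $\mathcal M$. Its *power* at $P=(P^e)_{e\in E}$ is its expectation under $P$.

**Theorem 3.** *For every directed graph and every finite set of experiments:*

1. *The weak closure of $\mathcal M$ is $\overline{\mathcal R}$.*
2. *If $P\notin\overline{\mathcal R}$, there are constants $C,c>0$ and tests of level $Ce^{-cn}$ whose power at $P$ is at least $1-Ce^{-cn}$.*
3. *If $P\in\overline{\mathcal R}$ and each $P^e$ has a density, then for every $n$ and $\alpha$, every test of level $\alpha$ has power at most $\alpha$ at $P$.*

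*Proof.* Take $b\in\mathcal B(G)$, start all free coordinates at zero, and use the same Brownian motions in all experiments. By (V1), $X^e_j(t)$ is a measurable function of the paths $W_i$ with $i\in A_e^\circ(j)$, and this function depends only on $\omega_e(j)$. Each $W_i$ can be generated from one uniform variable. So the laws at time $t$ form a member of $\mathcal R$. Letting $t\to\infty$ gives $\mathcal M\subset\overline{\mathcal R}$.

Suppose that $P$ lies outside the weak closure of $\mathcal M$. Then there are $\delta>0$ and finitely many bounded continuous functions, each attached to an experiment, with the following property. For every member of $\mathcal M$, one of their expectations differs by more than $2\delta$ from its value under $P$. Reject when all the empirical means are within $\delta$ of their values under $P$. By Hoeffding's inequality, both error probabilities are exponentially small. This proves part 2.

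Part 3 is the main step, and is proved in Supplement C.

Finally, by part 3 and the test just constructed, every member of $\mathcal R$ with densities lies in the weak closure of $\mathcal M$. Such members are weakly dense in $\mathcal R$, since we may add a small independent Gaussian variable at each node. This proves part 1. ∎

The proof of $\mathcal M\subset\overline{\mathcal R}$ uses only strong solutions and convergence to the stationary law. Theorem 3 therefore remains true if $\mathcal B(G)$ is enlarged by any locally Lipschitz drifts on $G$ that are non-explosive and ergodic in each experiment.

## 3 Applying the Theory

### 3.1 Reading Constraints from the Graph

The first three paragraphs concern the observational case, where $A_e^\circ(j)$ is the set of ancestors of $j$.

**Graphs with a root.** Suppose that one node is an ancestor of all nodes. Its variable $\xi$ can generate any law on $\mathbb R^d$, so $\mathcal R$ contains every law. By Theorem 3, no test of the graph has power above its level against any density. This applies to every directed path, every directed cycle and every tree directed away from its root. If there is no such node, then two nodes have no common ancestor, and their independence is a nontrivial constraint.

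**Equivalent graphs.** Write $i\sim j$ if $i$ and $j$ have a common ancestor. We claim that *two graphs have the same $\overline{\mathcal R}$ if and only if they have the same relation $\sim$.*

If $i\not\sim j$, then these coordinates are independent throughout $\overline{\mathcal R}$. If $i\sim j$, they can equal the same fair bit. So $\overline{\mathcal R}$ determines $\sim$.

For the converse, call $D$ a *maximal set* if it is maximal among the descendant sets of nodes. Each $\xi_i$ can be merged into a variable $\zeta_D$ attached to a maximal set containing the descendants of $i$. Hence $\mathcal R$ consists of the laws of $(F_j(\zeta_D:D\ni j))_j$, with independent uniform $\zeta_D$.

It remains to recover the maximal sets from $\sim$. They are exactly the neighbourhoods $N(v)=\{j:j\sim v\}$ that are cliques. Indeed, if the descendant set $D$ of $r$ is maximal, then every ancestor of $r$ is also its descendant, so $N(r)=D$, which is a clique. If $N(v)$ is a clique, choose such a $D$ containing $v$. Then $D\subset N(v)\subset N(r)=D$.

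**Inequality constraints.** Although $\sim$ determines the closure, the independences do not cut it out. Suppose that nodes $1,2,3$ have no ancestor common to all three. Each $\xi_i$ then enters at most two of them. Finner's inequality [11] gives

$$
\mathbb E[f(X_1)g(X_2)h(X_3)]\le\|f(X_1)\|_2\,\|g(X_2)\|_2\,\|h(X_3)\|_2
$$

for bounded continuous $f,g,h$, throughout $\overline{\mathcal R}$.

For example, give each pair among $1,2,3$ its own parent, and include no other edges. Let $X_1=X_2=X_3$ be a fair bit, and let the three parents be independent noise. This law satisfies every independence implied by the graph. It violates the inequality, because $1/2>(1/2)^{3/2}$.

**Constraints across experiments.** Take the graph $1\to2\leftarrow3\to4\leftarrow5$, and clamp $(x_1,x_5)$ at each $(u,v)\in\{0,1\}^2$. The view of node 2 depends only on $u$, and that of node 4 only on $v$. Eq. (4) is then a local hidden variable model. Let $m_{uv}=\mathbb E[f(X_2)g(X_4)]$ in experiment $(u,v)$, with $f,g$ continuous and bounded by one. The steady states obey the Bell inequality [6]

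$$
|m_{00}+m_{01}+m_{10}-m_{11}|\le2.
$$

**Detecting a single edge.** Suppose that $i\to j$ is not an edge of $G$. Let $\kappa$ be the maximal number of internally disjoint directed paths from $i$ to $j$.

If every experiment clamps fewer than $\kappa$ nodes other than $i$ and $j$, then $i\in A_e(j)$ whenever $j$ is free. Every drift on the graph with $i\to j$ added then gives a consistent family. By Theorem 2, no test of $G$ has power against it, even from trajectories observed at finitely many fixed times.

By Menger's theorem, clamping a suitable set of $\kappa$ nodes removes $i$ from the view of $j$. In that experiment the drift with $\beta_j=\tanh x_i$ is no longer attainable.

### 3.2 Sampling in Total Variation

Theorem 3 concerns weak approximation. For a sampler one would like a single drift that is accurate in total variation. Communication in one direction along a chain is enough for this.

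**Proposition 1.** *Suppose that, of any two nodes of $G$, one is an ancestor of the other. Then every probability density on $\mathbb R^d$ is a total variation limit of laws $\pi_b$ with $b\in\mathcal B(G)$.*

The proof is in Supplement D. A reversible diffusion on an undirected path can sample only Markov chains. The irreversible diffusions on $1\to2\to\dots\to d$ can approximate every density.

On general graphs the two kinds of approximation differ, even for densities.

**Proposition 2.** *Let $G$ have the edges $4\to1$, $4\to3$, $5\to2$, $5\to3$. Let $P$ be the law under which $X_1,X_2,X_4,X_5,Z$ are independent standard Gaussians and $X_3=\operatorname{sign}(X_1X_2)|Z|$. Then $P\in\mathcal R$, but $\|P-\pi_b\|\ge1/8$ for every $b\in\mathcal B(G)$.*

*Proof.* Generate $(X_4,X_1)$ from $\xi_4$, $(X_5,X_2)$ from $\xi_5$, and $Z$ from $\xi_3$. This shows that $P\in\mathcal R$.

Put $\varepsilon=\|P-\pi_b\|$. Draw $X(0)$ from $P$, and obtain $X'(0)$ by changing the signs of coordinates 1 and 2. Then $X'(0)$ also has law $P$. Run both copies with the same Brownian motions. Coordinates $3,4,5$ agree at all times.

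The law of each copy stays within $\varepsilon$ of $\pi_b$. So at each time, each copy has $X_1X_2X_3>0$ with probability at least $1-2\varepsilon$. Define

$$
U_t=\operatorname{sign}(X_1(t)X_1'(t)),\qquad V_t=\operatorname{sign}(X_2(t)X_2'(t)).
$$

Then $U_t=V_t$ with probability at least $1-4\varepsilon$. Moreover $U_t$ is determined by the initial values and noises of nodes $1,4$, and $V_t$ by those of nodes $2,5$. They are independent, so

$$
\mathbb EU_t\;\mathbb EV_t\ge1-8\varepsilon\qquad\text{for all }t.
$$

The function $\mathbb EU_t$ is continuous, and $\mathbb EU_0=-1$. The solutions $X_1$ and $X_1'$ cannot cross. The upper and lower ones converge in law to the same atomless limit, so the probability that they lie on opposite sides of zero tends to zero. Hence $\mathbb EU_t\to1$. Thus $\mathbb EU_t=0$ at some time, and $\varepsilon\ge1/8$. ∎

By Theorem 3, no test has power against this $P$, although it is far from every single member of the model. This is why the proof of part 3 uses a *mixture* of models.

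## 4 Conclusion

We have determined the testable implications of the graph of a stationary diffusion, for arbitrary graphs and finite families of clamping experiments. Up to closure, steady states obey exactly the constraints of the latent variable model (4), and trajectories obey exactly the constraints given by the views.

The approximating drifts are smooth, but they are large and oscillate rapidly. Our results therefore do not conflict with identifiability theorems for an exactly known density. They show that a test of anything beyond these constraints must assume quantitative bounds on the model. We have not determined the total variation closure of the steady states for every graph. Propositions 1 and 2 show that it agrees with the weak closure on densities for some graphs and not for others.

---

# Supplementary Material

## A Proof of Stability

In this section we prove Lemma 1, on $\mathbb R^m$. Let $\gamma$ be the standard Gaussian measure. Let $H$ be the Sobolev space with norm $\|f\|_H^2=\int(|f|^2+|\nabla f|^2)\,\mathrm d\gamma$. The Hermite expansion gives two facts:

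- $\||x|g\|_{L^2(\gamma)}\le C\|g\|_H$.
- The embedding $H\subset L^2(\gamma)$ belongs to the Schatten class $S_p$ for $p>2m$. In particular, it is compact.

The operators $L_n=\Delta+b^n\cdot\nabla$ and $L=\Delta+b\cdot\nabla$ are first-order perturbations of the Ornstein–Uhlenbeck operator with bounded coefficients. They generate analytic semigroups on $L^2(\gamma)$, with core $C_c^\infty$. These are the transition semigroups $P^n_t$ and $P_t$.

**Step 1: the forms converge.** Skew-symmetry gives $(\nabla\cdot Q_n)\cdot\nabla f=\nabla\cdot(Q_n^T\nabla f)$. Using Eq. (2) and integrating by parts,

$$
-\int(L_nf)\,g\,w_n\,\mathrm d\gamma=\mathfrak a_n(f,g):=\int\Big[w_n\nabla f\cdot\nabla g+Q_n^T\nabla f\cdot(\nabla g-xg)-w_n(\beta^n\cdot\nabla f)\,g\Big]\mathrm d\gamma .
$$

The form of $L$ is $\mathfrak a(f,g)=\int[\nabla f\cdot\nabla g-(\beta\cdot\nabla f)g]\,\mathrm d\gamma$.

Multiplication by $w_n\beta^n-\beta$ is uniformly bounded and tends to zero strongly on $L^2(\gamma)$. It therefore tends to zero uniformly on the unit ball of $H$, which is precompact. Together with the bound on $xg$, this gives

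$$
|\mathfrak a_n(f,g)-\mathfrak a(f,g)|\le\varepsilon_n\|f\|_H\|g\|_H,\qquad\varepsilon_n\to0. \tag{S.1}
$$

**Step 2: the transition kernels converge.** For large $n$, the forms $\mathfrak a_n$ are uniformly bounded on $H$ and satisfy

$$
\operatorname{Re}\mathfrak a_n(f,\bar f)\ge\tfrac12\|f\|_H^2-C\|f\|_{L^2}^2.
$$

Also, the norms of $L^2(w_n\gamma)$ are uniformly equivalent. By the theory of sectorial forms [14], the resolvents $R_n(\lambda)=(\lambda-L_n)^{-1}$ exist on a common shifted sector of half-angle greater than $\pi/2$. There they satisfy

$$
\|R_n(\lambda)\|_{L^2\to L^2}\le C(1+|\lambda|)^{-1},\qquad\|R_n(\lambda)\|_{L^2\to H}\le C(1+|\lambda|)^{-1/2}.
$$

Fix $\lambda$, and put $f_n=R_n(\lambda)\varphi$ and $f=(\lambda-L)^{-1}\varphi$. Subtracting their weak equations gives, for $g\in H$,

$$
\lambda\int(f_n-f)g\,\mathrm d\gamma+\mathfrak a(f_n-f,g)=(\mathfrak a-\mathfrak a_n)(f_n,g)+\int(w_n-1)(\varphi-\lambda f_n)g\,\mathrm d\gamma.
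$$

By (S.1), the right side is $o(1)\|\varphi\|_{L^2}\|g\|_H$. So the resolvents converge in operator norm. The contour integral for the semigroup then shows that, for each $t>0$,

$$
\|P^n_t-P_t\|_{L^2\to L^2}\to0,\qquad\sup_n\|P^n_t\|_{L^2\to H}<\infty.
$$

Take $p=2m+1$ and write $P_t^n=(P^n_{t/p})^p$. Hölder's inequality for Schatten norms [13] bounds $P_t^n$ in trace norm, uniformly in $n$. Since $\|T\|_{S_2}^2\le\|T\|_{\rm op}\|T\|_{S_1}$, the convergence holds in Hilbert–Schmidt norm. In other words, the transition densities with respect to $\gamma$ converge in $L^2(\gamma\otimes\gamma)$.

**Step 3: the stationary laws converge.** The compact operator $P_1^n$ fixes the constants, so its adjoint has a nonzero real fixed vector. Multiplied by $\gamma$, any such vector is an invariant signed measure for $P_1^n$. Its positive and negative parts are invariant as well. The transition density is positive, so the measure is a multiple of $\pi_{b^n}$.

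Thus $\pi_{b^n}=h_n\gamma$ with $h_n\in L^2(\gamma)$, and the fixed space of the adjoint is spanned by $h_n$. In the same way $\pi_b=h\gamma$. The unit vectors $g_n=h_n/\|h_n\|_{L^2}$ satisfy $g_n=P_1^*g_n+o(1)$, so they form a precompact sequence. Every limit point is a nonnegative unit fixed vector of $P_1^*$, and so equals $h/\|h\|_{L^2}$. Normalizing the integrals gives $h_n\to h$ in $L^2(\gamma)$.

**Step 4: joint laws.** Replace the transition kernels one at a time. The distance between the joint laws at given times is at most $\|\pi_{b^n}-\pi_b\|$ plus a finite sum of terms

$$
\int\|P_t^n(x,\cdot)-P_t(x,\cdot)\|\,\pi_b(\mathrm dx)\le\|h\|_{L^2}\,\|P^n_t-P_t\|_{S_2}.
$$

All of these tend to zero. ∎

## B Proof of Completeness for Trajectories

In this section we prove Theorem 2.

**Attainable families are consistent.** Fix $e$ and a free node $j$, and put $A=A^\circ_e(j)$. For $b\in\mathcal B(G)$, (V1) shows that $X_j(t)$ is conditionally independent of $X(0)$ given $X_A(0)$. Conditional independence is preserved by total variation limits [15]. Hence it also holds for the drift $b^e$ of an attainable family.

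So for $f\in C_c^\infty(\mathbb R)$, the function $x\mapsto\mathbb E_xf(X_j(t))$ depends only on $x_A$. This holds almost everywhere, and then everywhere by continuity. Differentiating at $t=0$ shows that $f''(x_j)+b^e_j(x)f'(x_j)$ depends only on $x_A$. The same is therefore true of $b_j^e$.

If $\omega_e(j)=\omega_{e'}(j)$, then by (V1) the stationary law of $(X_A(0),X_j(t))$ is the same in both experiments. This equality passes to the limit. The same differentiation gives $b^e_j=b^{e'}_j$.

**Consistent families are attainable.** Let $C_i$ be the finite set of values at which node $i$ is clamped in some experiment. Let $T$ be a subtree of $G$ with all edges directed toward a root $j$. A *relay* of $T$ is a node other than $j$ with an incoming edge of $T$. A *tree term* with root $j$ is a product

$$
\prod_{i\in T}\phi_i(x_i),\qquad\phi_i\in C_b^\infty(\mathbb R),\qquad\phi_k=0\text{ on }C_k\text{ for every relay }k.
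$$

A *tree drift* is a drift in $\mathcal B$ for which each $\beta_j$ is a finite sum of tree terms with root $j$. We show first that tree drifts give attainable families, and then that they approximate every consistent family.

*Step 1: if $b$ is a tree drift, then $(b|_e)_{e\in E}$ is attainable.* Give a term with $m$ edges the weight $3^m$, and use induction on the total weight. If no term has a relay, then $b\in\mathcal B(G)$ and there is nothing to prove.

Otherwise, some term with root $j$ has a relay $k$ with $k\to j$ in its tree. Let $T_k$ be the subtree with root $k$. Write the term as $ac$, where $a$ is the product of the factors over $T_k\setminus\{k\}$. The remaining product $c$ contains $\phi_k$. Remove the term $ac$ from $b_j$, and add

$$
\sqrt N\,a\cos(Nx_k)\ \text{ to }b_k,\qquad 2\sqrt N\,c\sin(Nx_k)\ \text{ to }b_j.
$$

Call the result $b^N$. The new terms are tree terms with roots $k$ and $j$, and each has at most $m-1$ edges. So $b^N$ has smaller total weight, and its family is attainable by induction.

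We claim that $b^N|_e\rightsquigarrow b|_e$ in every experiment. There are three cases.

- If $j$ and $k$ are free, this is Theorem 1.
- If $k$ is free and $j$ is clamped, it is Theorem 1 with $c=0$.
- If $k$ is clamped, then $c=0$ because $\phi_k$ vanishes on $C_k$. Hence $b^N|_e=b|_e$.

The triangle inequality completes the induction.

*Step 2: approximation by tree drifts.* Let $(b^e)$ be consistent. For a view $\omega=\omega_e(j)$, write $A,A^\circ$ for its node sets, $v_i$ for its clamped values, and $\beta_\omega=b^e_j+x_j$. By consistency, $\beta_\omega$ is a well-defined function of $x_{A^\circ}$.

For each node $i$ and each $n$, choose finitely many nonnegative smooth functions $\phi^n_{i,l}$ with the following properties:

- Each is supported in an interval of length at most $1/n$ that avoids $C_i$.
- Their sum is at most one.
- For each fixed $s\notin C_i$, their sum at $s$ equals one for all large $n$.

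Pick a point $s^n_{i,l}$ in each support. Let $\psi\in C_c^\infty(\mathbb R)$ satisfy $0\le\psi\le1$ and $\psi(0)=1$. Define

$$
\beta^n_\omega(x)=\sum_{(l_i)_{i\in A^\circ}}\beta_\omega\big((s^n_{i,l_i})_{i\in A^\circ}\big)\prod_{i\in A^\circ}\phi^n_{i,l_i}(x_i)\prod_{i\in A\setminus A^\circ}\psi\big(n(x_i-v_i)\big).
$$

The exploration that defines $A$ gives a spanning tree of $A$, directed toward $j$, whose relays lie in $A^\circ$. So each summand is a tree term. Also $|\beta^n_\omega|\le\sup|\beta_\omega|$.

Restrict $\beta^n_\omega$ to an experiment $e'$ in which $j$ is free. Consider points at which every free coordinate $x_i$ lies outside $C_i$; these have full measure. If $e'$ agrees with $\omega$ on $A$, then $\beta_\omega^n\to\beta_\omega$ at these points. If it does not, then one of the factors in each summand is eventually zero, so $\beta^n_\omega\to0$. By (V2), agreement on $A$ is equivalent to $\omega_{e'}(j)=\omega$.

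Let $b^n_j=-x_j+\sum_\omega\beta^n_\omega$, where the sum is over the distinct views of $j$. Then $b^n$ is a tree drift. In each experiment $e$, the function $b^n|_e+x$ converges boundedly and almost everywhere to $b^e+x$. Lemma 1, with $w_n=1$ and $Q_n=0$, gives $b^n|_e\rightsquigarrow b^e$. Step 1 finishes the proof. ∎

## C Proof of Completeness for Steady States

In this section we prove part 3 of Theorem 3. Fix a test $\varphi$ of level $\alpha$ that uses $n$ samples per experiment. For a family of laws $Q$, write $\mathbb E_Q\varphi$ for its expectation. This is continuous in $Q$ for total variation. By Theorem 2,

$$
\mathbb E_Q\varphi\le\alpha\quad\text{whenever }Q\text{ is the family of stationary laws of a consistent family of drifts.} \tag{S.2}
$$

We use the method of mixtures [16], in three steps:

- We reduce $P$ to a model with finitely many latent values.
- We store the latent values, under a random code, in the fine positions of a few nodes.
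- We show that each fixed code can be realized by a consistent family of drifts.

**Step 1: reduction to a finite model.** Averaging the density of $P^e$ over the cubes of a grid of side $\delta$ changes it arbitrarily little in total variation when $\delta$ is small. Fix such a $\delta$.

The cubes are continuity sets of $P^e$, and $P\in\overline{\mathcal R}$. So there is a member of $\mathcal R$ whose cube probabilities are as close in $\ell^1$ as we wish to those of $P^e$, for all $e$. Replace each of its functions $F_\omega$ by $\lfloor F_\omega/\delta\rfloor$. After a change on an event of arbitrarily small probability, these integer-valued functions depend on only finitely many binary digits of the $\xi_i$.

It is therefore enough to treat the case where $P^e$ is the law of

$$
Y^e_j=\delta\Big[F_{\omega_e(j)}\big(\xi_i:i\in A_e^\circ(j)\big)+U_j\Big]. \tag{S.3}
$$

Here the $F_\omega$ are integer-valued, the $\xi_i$ are uniform on a finite set $S$, the $U_j$ are uniform on $[0,1]$, and all these variables are independent.

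**Step 2: a random code.** Fix $e$, and consider the strongly connected components of the graph induced on its free nodes. A component is *initial* if no edge from another free node enters it. The smallest node of an initial component is a *leader*. For each free $i$, let $\ell(i)$ be the smallest leader in $A^\circ_e(i)$.

Both $\ell(i)$ and the property of being a leader are determined by $\omega_e(i)$. If $r$ is a leader, then $A^\circ_e(r)$ is its component, and $\ell(i)=r$ on that component.

For each view $\omega=\omega_e(r)$ of a leader, let $p_\omega$ be the density of $Y^e_r$. It is constant on each of finitely many cells $[\delta l,\delta(l+1))$ and vanishes elsewhere. Cut each cell of positive mass into $M$ equal *slots*. Independently for each such view and each slot, draw a *label* $(\eta,u)\in S^V\times[0,1]^V$ as follows:

- The vector $\eta$ is uniform, conditioned on $F_\omega(\eta_i:i\in A^\circ_e(r))=l$, where $l$ is the index of the cell.
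- The vector $u$ is uniform and independent of $\eta$.

Let $\theta$ be the collection of all labels.

Suppose that the leader coordinates in experiment $e$ lie in slots. Let $(\eta^r,u^r)$ be the label of the slot containing $x_r$, for the view $\omega_e(r)$. For each free non-leader $j$, put

$$
T^e_j(x)=\delta\Big[F_{\omega_e(j)}\big(\eta_i^{\ell(i)}:i\in A_e^\circ(j)\big)+u_j^{\ell(j)}\Big].
$$

This function depends only on the leader coordinates in $A_e^\circ(j)$. By (V3), it depends on $e$ only through $\omega_e(j)$. Let $Q^e_\theta$ be the law under which the leaders are independent with densities $p_{\omega_e(r)}$, and $X_j=T^e_j(X)$ for all other free $j$.

Consider one sample from $Q_\theta^e$, averaged over $\theta$. The vectors $\eta^r$ are independent and uniform on $S^V$. The position of each leader within its cell is uniform and independent of its label. Setting $\xi_i=\eta_i^{\ell(i)}$, we see that the sample has the law (S.3).

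Now take $n$ samples from each experiment. Generate all leader coordinates first and the labels afterwards. The probability that some slot is used twice is at most $dn^2|E|^2/M$. If repeated labels are replaced by fresh ones, the samples become independent with laws $P^e$. Hence

$$
\Big\|\,\mathbb E_\theta\bigotimes_e(Q_\theta^e)^{\otimes n}-\bigotimes_e(P^e)^{\otimes n}\Big\|\le\frac{dn^2|E|^2}{M}. \tag{S.4}
$$

**Step 3: realizing a fixed code.** Fix $M$ and $\theta$. Obtain $Q^e_{\theta,K}$ from $Q^e_\theta$ by adding independent $\mathcal N(0,1/K)$ noise to each non-leader coordinate. We claim that

$$
\limsup_{K\to\infty}\mathbb E_{Q_{\theta,K}}\varphi\le\alpha. \tag{S.5}
$$

Let $\varepsilon>0$. For each leader view $\omega$, make two choices.

- Choose a smooth positive density $\tilde p_\omega$ within $\varepsilon$ of $p_\omega$ in total variation. Take it proportional to the standard Gaussian density outside a compact set.
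- Choose a closed interval, called a *core*, in the interior of each slot. Take the cores to have total $p_\omega$-mass at least $1-\varepsilon$.

For each non-leader view, choose a smooth compactly supported function $\tilde T_j$ of the leader coordinates in $A^\circ_e(j)$. Take it equal to $T^e_j$ on a neighbourhood of every product of cores. Define

$$
b^e_r=(\log\tilde p_{\omega_e(r)})'(x_r)\quad\text{for leaders},\qquad b^e_j=-(x_j-\tilde T_j)-K\tanh(x_j-\tilde T_j)\quad\text{otherwise}.
$$

This is a consistent family of class $\mathcal B$. Write $\pi^e_K$ for its stationary laws. Under $\pi_K^e$ the leaders are independent with densities $\tilde p_{\omega_e(r)}$.

Let $L$ be the generator, and put $Z_j=X_j-\tilde T_j(X)$. Then

$$
LZ_j=-Z_j-K\tanh Z_j-L\tilde T_j.
$$

The functions $L\tilde T_j$ and $\nabla\tilde T_j$ are bounded, independently of $K$. Stationarity gives $\mathbb E\,L(Z_j^2)=0$, and therefore

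$$
K\,\mathbb E[Z_j\tanh Z_j]\le\tfrac14\sup|L\tilde T_j|^2+1+\sup|\nabla\tilde T_j|^2.
$$

So the vector $\sqrt K Z$ is tight as $K\to\infty$.

Fix $t>0$ and run the stationary process on $[0,t/K]$. Let $\mathcal G$ be the event that the leaders start in cores and stay in neighbourhoods on which all the $\tilde T_j$ are constant. Then $\mathbb P(\mathcal G)\ge1-2d\varepsilon-o(1)$ as $K\to\infty$. On $\mathcal G$, the process $\zeta(s)=\sqrt K Z(s/K)$ solves

$$
\mathrm d\zeta_j=\Big(-\frac{\zeta_j}{K}-\sqrt K\tanh\frac{\zeta_j}{\sqrt K}\Big)\mathrm ds+\sqrt2\,\mathrm dB_j,\qquad 0\le s\le t.
$$

The Brownian motions $B_j$ are independent of $X(0)$ and of the leader paths.

As $K\to\infty$, the drift in this equation converges locally uniformly to $-\zeta_j$. Apply Girsanov's theorem, stopped on leaving a large ball. The time-$t$ law of the equation then converges in total variation to that of the Ornstein–Uhlenbeck process, uniformly for starting points in compact sets. As $t\to\infty$, the latter law converges to $\mathcal N(0,I)$, again uniformly on compact sets.

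Now condition on $X(0)$ and the leader paths, and use the tightness of $\zeta(0)$. Let $K\to\infty$ first and $t\to\infty$ afterwards. It follows that the joint stationary law of the leaders and $\sqrt KZ$ is, for large $K$, within $2d\varepsilon+o(1)$ of

$$
\Big(\bigotimes_r\tilde p_{\omega_e(r)}\Big)\otimes\mathcal N(0,I).
$$

Replacing each $\tilde p_\omega$ by $p_\omega$ costs at most $d\varepsilon$. Replacing $\tilde T$ by $T^e$ then costs at most another $d\varepsilon$. Thus

$$
\limsup_{K\to\infty}\|\pi^e_K-Q^e_{\theta,K}\|\le4d\varepsilon.
$$

By (S.2), $\mathbb E_{\pi_K}\varphi\le\alpha$. Since $\varepsilon$ was arbitrary, (S.5) follows.

**Conclusion.** Obtain $P^e_K$ from $P^e$ by adding the same Gaussian noise to the non-leader coordinates. Adding noise does not increase total variation, so (S.4) gives

$$
\mathbb E_{P_K}\varphi\le\mathbb E_\theta\,\mathbb E_{Q_{\theta,K}}\varphi+\frac{dn^2|E|^2}{M}.
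$$

Each $P^e$ has a density, so $P^e_K\to P^e$ in total variation. By (S.5) and Fatou's lemma for bounded functions,

$$
\mathbb E_P\varphi\le\alpha+\frac{dn^2|E|^2}{M}.
$$

Letting $M\to\infty$ completes the proof. ∎

## D Sampling along a Path

In this section we prove Proposition 1. Order the nodes so that $i$ is an ancestor of $j$ whenever $i<j$. By Theorem 2, it is enough to approximate the target using drifts in $\mathcal B$ with $b_j$ depending only on $x_1,\dots,x_j$. We construct them by successive integration, as is done for the divergence equation in [7].

Let $g$ be the standard Gaussian density on $\mathbb R$. Put $\rho_0=1$ and consider densities of the form

$$
\rho_j=\rho_{j-1}k_j,\qquad k_j=g(x_j)+\kappa_j>0,\qquad\kappa_j\in C_c^\infty(\mathbb R^j),\qquad\int\kappa_j\,\mathrm dx_j=0. \tag{S.6}
$$

**These densities are stationary.** Suppose that $L_{j-1}^*\rho_{j-1}=0$, where $L_{j-1}$ is the generator of the first $j-1$ coordinates and $L_0=0$. The equation $L_j^*\rho_j=0$ then reads

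$$
\partial_j(\beta_j\rho_j)=L^*_{j-1}(\rho_{j-1}\kappa_j)+\partial_j\big(\rho_{j-1}(\partial_j\kappa_j+x_j\kappa_j)\big).
$$

The right side is smooth and compactly supported, and its integral in $x_j$ is zero. Integrating from $-\infty$ and dividing by $\rho_j$ gives a solution $\beta_j\in C_c^\infty(\mathbb R^j)$. By induction we obtain $b\in\mathcal B$ with $L^*\rho_d=0$. Since the drift is smooth and of linear growth, a probability density solving this equation is the stationary density [2].

**These densities are dense.** Let $p_j$ be the marginal density of the target on the first $j$ coordinates, with $p_0=1$. Choose $f\in C_c^\infty(\mathbb R^j)$, with $f\ge0$, close to $p_j$ in $L^1$. Then $F=\int f\,\mathrm dx_j$ is at least as close to $p_{j-1}$.

Take a smooth compactly supported cutoff $0\le\chi\le1$ in the variable $x_j$, and put $m=\int\chi g$. For $\tau>0$ define

$$
\kappa_j=\frac{mf-\chi gF}{F+\tau}.
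$$

This satisfies (S.6). As $\tau\to0$, the function $Fk_j$ converges in $L^1$ to $mf+(1-\chi)gF$. The latter converges to $f$ as $\chi\uparrow1$. Since $k_j$ is a probability kernel,

$$
\|\rho_j-p_j\|_1\le\|\rho_{j-1}-p_{j-1}\|_1+\|p_{j-1}-F\|_1+\|Fk_j-f\|_1+\|f-p_j\|_1.
$$

The last three terms can be made arbitrarily small at each step. Hence $\rho_d$ can be made arbitrarily close to $p_d$ in total variation. ∎
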